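\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Emin}{E_{\min}}
\newcommand{\EE}{\mathcal{E}(\R)}
\newcommand{\NE}{\mathcal{NE}(\R)}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boU}{\mathcal{U}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
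\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Minimizing traveling waves for the 1D Gross--Pitaevskii equation\\
with a general positive definite interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the energy at fixed momentum for the one-dimensional nonlocal
Gross--Pitaevskii equation on a nonzero background. For every normalized even interaction whose
Fourier transform is bounded, nonnegative and differentiable, we prove that minimizers exist and
form an orbitally stable set of traveling waves for all momenta in $(0,\q_*)$, and that there are
no minimizers beyond $\q_*$. The threshold satisfies $\pi/2\leq\q_*<\infty$, and the lower bound is
optimal. This removes the structural hypotheses from a theorem of de Laire and Mennuni, who
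obtained $\q_*>0.027$. Even without differentiability, we show that the minimizing curve is
concave, and that it is eventually equal to the energy of a black soliton. The proof rests on a
sign property of the second variation of the action at a traveling wave.
\end{abstract}

\noindent{\em Keywords:} nonlocal Gross--Pitaevskii equation, dark solitons, constrained
minimization, Landau speed, Morse index, orbital stability.

\section{Introduction}
\subsection{The problem}
A Bose gas on the line, with pair interaction $\W$ and unit density at infinity, is modeled by the
nonlocal Gross--Pitaevskii equation \cite{gross,pitaevskii}
\begin{equation}\label{ngp}\tag{NGP}
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\,\big(\W*(1-|\Psi|^2)\big),\qquad
\lim_{|x|\to\infty}|\Psi|=1 .
\end{equation}
Its dark solitons are the nonconstant finite energy solutions of the form $u(x-ct)$. Their
profiles solve
\begin{equation}\label{tw}\tag{TW$_c$}
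icu'+u''+u\,\big(\W*(1-|u|^2)\big)=0\quad\text{in }\R .
\end{equation}
A soliton of speed $c=0$ that vanishes at some point is called black. We work in the spaces
\[
\EE=\{v\in H^1_{\loc}(\R):\ v'\in L^2,\ 1-|v|^2\in L^2\},\qquad
\NE=\{v\in\EE:\ \inf_\R|v|>0\},
\]
whose elements are bounded and continuous, with $|v|\to1$ at infinity. Set $\eta=1-|v|^2$, and
write $v=|v|e^{i\theta}$ if $v\in\NE$. The energy on $\EE$ and the momentum on $\NE$ are
\[
E(v)=\frac12\int_\R|v'|^2+\frac14\int_\R(\W*\eta)\eta,\qquad p(v)=\frac12\int_\R\eta\,\theta' .
\]
Stable solitons are expected to arise from the problem
\[
\Emin(\q)=\inf\{E(v):v\in\NE,\ p(v)=\q\},\qquad \q\geq0,
\]
whose set of minimizers we denote by $\boS_\q$. For the contact interaction $\W=\delta_0$ and
$\q>0$, the infimum is attained exactly when $\q<\pi/2$ (see \cite{BGS}, and \cite{MM} for other
local nonlinearities). In local problems $\Emin$ is concave by a reflection argument, and this is
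what prevents a minimizing sequence from splitting. Reflections need not decrease a nonlocal
energy.

The nonlocal problem was first treated by de Laire and Mennuni \cite{dLM}, for a class of kernels
to which the reflection method of Lopes and Mari\c s \cite{LM} can be adapted. We recall their
theorem below. Later, de Laire and L\'opez-Mart\'inez \cite{dLL1,dLL2} used a mountain pass
argument to find solitons for a much larger class of kernels, at almost every speed below the
Landau speed, and at every such speed under further assumptions. In \cite{dLL2} they also
constructed odd black solitons. The mountain pass method does not prescribe the momentum, and the
stability of these solutions is left open in \cite{dLL1}. Numerical evidence for stable branches
is given in \cite{dLM,dLDL}. The purpose of this paper is to solve the minimization problem with
no structural condition on $\W$ other than $\wh\W\geq0$.

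\subsection{The Landau speed and assumptions on $\W$}
We use the convention $\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx$. Our standing assumption is the
first hypothesis of \cite{dLM}.
\begin{itemize}
\item[(H1)] $\W$ is a real even tempered distribution, $\wh\W\in L^\infty(\R)$, $\wh\W\geq0$ a.e.,
and $\wh\W$ is continuous at the origin, with $\wh\W(0)=1$.
\end{itemize}
The value of $\wh\W(0)$ is a normalization, which makes the speed of sound equal to $\sqrt2$. The
speed that matters for us is the least phase velocity of linear waves, or Landau speed,
\[
c_L=\essinf_{\xi\in\R}\big(\xi^2+2\wh\W(\xi)\big)^{1/2}\in(0,\sqrt2] .
\]
In order to reach arbitrarily small momenta, we will also use the following condition.
\begin{itemize}
\item[(D)] $\wh\W$ is differentiable on $\R$.
\end{itemize}
Two further hypotheses are made in \cite{dLM}. Hypothesis (H2) asks that $\wh\W\in C^3_b(\R)$,
$(\wh\W)''(0)>-1$ and $\wh\W(\xi)\geq1-\xi^2/2$. It implies (D) and $c_L=\sqrt2$. Hypothesis (H3)
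asks that $\wh\W$ extend meromorphically to the upper half-plane, with limited growth and only
simple, purely imaginary poles, whose residues satisfy a sign condition. We use neither of them.

\subsection{Main results}
As in \cite{dLM}, let
\[
\q_*=\sup\{\q>0:\ \text{every }v\in\EE\text{ with }E(v)\leq\Emin(\q)\text{ belongs to }\NE\}.
\]
Theorem 1 of \cite{dLM} states that, under (H1), (H2) and (H3), one has $\q_*>0.027$ and there is
a traveling wave of momentum $\q$ for each $\q\in(0,\q_*)$. These waves are minimizers, and their
stability is obtained there when convolution with $\W$ is also bounded on $L^3(\R)$.

We measure stability in the hydrodynamic variables, as in \cite{lin}. For $v_1,v_2\in\NE$, put
\[
d(v_1,v_2)=\norm{\eta_1-\eta_2}_{H^1}+\norm{\theta_1'-\theta_2'}_{L^2}.
\]
The Cauchy problem is globally well posed under (H1) (see Lemma~\ref{lem:cauchy}). We call
$\boS_\q$ \emph{orbitally stable} if for each $\ve>0$ there is $\delta>0$ such that, whenever
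$\Psi(0)\in\NE$ and $d(\Psi(0),\boS_\q)\leq\delta$, the solution of \eqref{ngp} stays in $\NE$ and
satisfies $d(\Psi(t),\boS_\q)\leq\ve$ for all $t\in\R$. Remark~\ref{rem:dA} gives the
corresponding statement for the distance $d_A$ used in \cite{BGS,dLM}.

\begin{main}\label{thm:1}
Assume \textup{(H1)} and \textup{(D)}. Then $\pi/2\leq\q_*<\infty$. For every $\q\in(0,\q_*)$, the
set $\boS_\q$ is nonempty and orbitally stable, and each of its elements solves \eqref{tw} for
some $c\in(0,c_L)$. For $\q>\q_*$, the set $\boS_\q$ is empty.
\end{main}

The constant $\pi/2$ is optimal, since $\q_*=\pi/2$ for $\W=\delta_0$. There is no upper bound for
$\q_*$ independent of $\W$, and (D) cannot simply be omitted (see Remarks~\ref{rem:large} and
\ref{rem:cusp}). Theorem~\ref{thm:1} follows from the next two results, which describe the problem
under (H1) alone. We set
\[
E_*=\inf\{E(v):v\in\EE\setminus\NE\},\qquad \q_0=\sup\{\q\geq0:\Emin(\q)=c_L\q\}.
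\]

\begin{main}\label{thm:2}
Assume \textup{(H1)}.
\begin{enumerate}
\item The function $\Emin$ is concave and nondecreasing on $[0,\infty)$, with right derivative
$c_L$ at the origin. We have $\q_0\leq\q_*$, and $\Emin$ is equal to $c_L\q$ on $[0,\q_0]$,
strictly concave on $[\q_0,\q_*]$, and equal to $E_*$ on $[\q_*,\infty)$.
\item We have $\pi/2\leq\q_*<\infty$, and the infimum $E_*$ is attained by a black soliton.
\item If \textup{(D)} holds, then $\q_0=0$.
\end{enumerate}
\end{main}

We write $\Emin^+$ and $\Emin^-$ for the right and left derivatives of $\Emin$.

\begin{main}\label{thm:3}
Assume \textup{(H1)}.
\begin{enumerate}
\item If $\q\in(\q_0,\q_*)$, then $\boS_\q$ is nonempty and orbitally stable. Each $u\in\boS_\q$
solves \eqref{tw} for some $c\in(0,c_L)$ with $\Emin^+(\q)\leq c\leq\Emin^-(\q)$.
\item If $\q\in(0,\q_0)\cup(\q_*,\infty)$, then $\boS_\q$ is empty.
\item Suppose that $\q_0<\q_*$ and that $\boS_{\q_*}$ is empty. Then $\q_*=\pi/2$. Moreover, if
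$\q_k\uparrow\q_*$ and $u_k\in\boS_{\q_k}$, then, up to translations and a subsequence, $u_k$
converges in $C^1_{\loc}(\R)$ to a black soliton of energy $E_*$.
\end{enumerate}
\end{main}

It was conjectured in \cite{dLM}, under (H1)--(H3), that beyond $\q_*$ the curve is constant and
has no minimizers, and that a black soliton appears at $\q_*$. Theorems~\ref{thm:2} and
\ref{thm:3} confirm this under (H1), the last point in the sense that $\Emin(\q_*)$ is the energy
of a black soliton. They also show that the condition $(\wh\W)''(0)>-1$, which was thought there
to be necessary, is not needed for concavity, existence or stability. We do not claim that the
minimizers are unique, nor that their speeds fill the interval $(0,c_L)$.

Theorem~\ref{thm:1} applies to every finite even measure with finite first moment such that
$\wh\W\geq0$ and $\wh\W(0)=1$. Here are some examples that do not satisfy (H3).
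\begin{enumerate}
\item The Gaussian and exponential kernels, $\wh\W=e^{-\lambda^2\xi^2}$ and
$\wh\W=(1+\lambda^2\xi^2)^{-1}$, of any width $\lambda>0$.
\item The kernel $\W=2\delta_0-\frac12(\delta_\lambda+\delta_{-\lambda})$, for any $\lambda>0$.
\item The roton-maxon kernel $\wh\W=(1-36\xi^2+2687\xi^4)e^{-30\xi^2}$.
\end{enumerate}
The last two are the potentials that were studied only numerically in \cite[Section~7]{dLM}.

Let us describe the proof. Since there is only one constraint, the second variation of the action
$E-cp$ has asymptotically at most one negative direction along a minimizing sequence. We prove in
Theorem~\ref{thm:key} that every traveling wave that can split off from such a sequence has a
negative direction of its own. Hence the sequence cannot split, and concavity is obtained
afterwards from the same negative direction. The use of second order information to recover
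compactness goes back to Lions \cite{lions}. See also \cite{BCJS} for constrained problems, and
\cite{BR,GLQW} for Morse index bounds in the local Gross--Pitaevskii equation in higher
dimensions. The new ingredient here is Theorem~\ref{thm:key}. In the local case a negative
direction is given by Sturm's theory, which is not available for \eqref{tw}.

Section~\ref{sec:est} contains the energy estimates and reduces the problem to the density.
Section~\ref{sec:curve} gives upper bounds for $\Emin$. The second variation is studied in
Section~\ref{sec:second}, compactness in Section~\ref{sec:comp} and stability in
Section~\ref{sec:stab}. The proofs of the main results are completed in Section~\ref{sec:end}.

\section{A priori estimates and reduction to the density}\label{sec:est}
We assume (H1) from now on. Integrals are over $\R$ unless otherwise stated, $\norm{\cdot}_r$ is
the $L^r$-norm, and $n$ always stands for the density $1-\eta$. For real $h\in L^2(\R)$, let
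\[
B(h)=2\int(\W*h)h=\frac1{2\pi}\int2\wh\W\,|\hat h|^2\geq0 .
\]
Convolution with $\W$ is symmetric, and bounded on every $H^s(\R)$. The next two lemmas use only
that $\wh\W$ is bounded and nonnegative and that $c_L>0$. The first one is a variant of
\cite[Lemma~2.1]{dLM}.

\begin{lem}\label{lem:coer}
There is $C>0$, depending only on $c_L$, such that
$\norm{1-|v|^2}_{H^1}\leq C\big(E(v)+E(v)^{1/2}\big)$ for all $v\in\EE$.
\end{lem}
\begin{proof}
We have $\xi^2+2\wh\W\geq\max(\xi^2,c_L^2)\geq\kappa(1+\xi^2)$, with $\kappa=c_L^2/(1+c_L^2)$.
Since $|\eta'|\leq2|v||v'|$, it follows that
\begin{equation}\label{coer}
\kappa\norm\eta_{H^1}^2\leq\int\eta'^2+B(\eta)\leq8(1+\norm\eta_\infty)E(v).
\end{equation}
We conclude by using $\norm\eta_\infty\leq\norm\eta_{H^1}$.
\end{proof}

\begin{lem}\label{lem:vac}
The infimum $E_*$ is attained and positive. If $v_k\in\EE$ and $\inf_\R|v_k|\to0$, then
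$\liminf E(v_k)\geq E_*$.
\end{lem}
\begin{proof}
We may assume that $E(v_k)$ has a finite limit and, after translations, that $v_k(0)\to0$. By
Lemma~\ref{lem:coer}, a subsequence converges locally uniformly to some $v\in\EE$, while $v_k'$
and $1-|v_k|^2$ converge weakly in $L^2$. Then $v(0)=0$, and $E_*\leq E(v)\leq\lim E(v_k)$ because
$B$ is a nonnegative bounded quadratic form. For a minimizing sequence, this shows that $E_*$ is
attained. It is positive by Lemma~\ref{lem:coer}.
\end{proof}

In particular,
\begin{equation}\label{qstar}
\q_*=\sup\{\q>0:\Emin(\q)<E_*\}.
\end{equation}

We now eliminate the phase. On the open set $\boU=\{\eta\in H^1(\R;\R):\eta<1\}$, consider the
smooth functionals
\[
G(\eta)=\int\frac{\eta'^2}{n}+B(\eta)=8E(\sqrt n),\qquad N(\eta)=\int\frac{\eta^2}{n},\qquad
J_c=G-c^2N,
\]
and, for $\eta\neq0$,
\[
F_\q(\eta)=G(\eta)+\frac{16\q^2}{N(\eta)} .
\]
Up to a factor and a change of variable, $J_c$ is the action used in \cite{dLL1}. For
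$\eta\in\boU$ and $c>0$, let $v_{\eta,c}=\sqrt n\,e^{i\theta}$, where $\theta'=c\eta/(2n)$ and
$\theta(0)=0$. Then
\begin{equation}\label{vec}
p(v_{\eta,c})=\frac c4N(\eta),\qquad 8E(v_{\eta,c})=G(\eta)+c^2N(\eta),\qquad
8(E-cp)(v_{\eta,c})=J_c(\eta).
\end{equation}
If $v=\sqrt n\,e^{i\theta}\in\NE$ has momentum $\q>0$, expanding the square gives
\begin{equation}\label{square}
8E(v)=F_\q(\eta)+4\int n\Big(\theta'-\frac{c\eta}{2n}\Big)^2,\qquad\text{where }
c=\frac{4\q}{N(\eta)} .
\end{equation}
Therefore, for $\q>0$,
\begin{equation}\label{red}
8\Emin(\q)=\inf_{\boU\setminus\{0\}}F_\q,
\end{equation}
and, up to constant phases, $\boS_\q$ consists of the functions $v_{\eta,c}$ such that $\eta$
minimizes $F_\q$ and $c=4\q/N(\eta)$. In that case $J_c'(\eta)=F_\q'(\eta)=0$.

The equation $J_c'(\eta)=0$ reads
\begin{equation}\label{EL}
2\,\W*\eta=\frac{\eta''}{n}+\frac{\eta'^2+c^2\eta(1+n)}{2n^2},
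\end{equation}
that is, $\rho''+\rho\,(\W*\eta)=\frac{c^2}4(\rho^{-3}-\rho)$ for $\rho=\sqrt n$. The second form
shows by induction that $\eta\in H^s(\R)$ for all $s$. Separating real and imaginary parts, it
also shows that $v_{\eta,c}$ solves \eqref{tw}.

For later use we record that, with $g=\eta'^2-c^2\eta^2$,
\begin{align}
N'(\eta)h&=\int\frac{(1+n)\eta h}{n^2},\label{dN}\\
J_c'(\eta)h&=\int\Big(\frac{2(\eta'h'-c^2\eta h)}{n}+\frac{gh}{n^2}\Big)+4\int(\W*\eta)h,
\label{dJ}\\
\tfrac12J_c''(\eta)[h,h]&=\int\Big(\frac{h'^2-c^2h^2}{n}+\frac{2(\eta'h'-c^2\eta h)h}{n^2}
+\frac{gh^2}{n^3}\Big)+B(h).\label{d2J}
\end{align}
We also set
\[
L_c(h)=\tfrac12J_c''(0)[h,h]=\frac1{2\pi}\int(\xi^2+2\wh\W-c^2)|\hat h|^2 .
\]
This form is nonnegative if and only if $c\leq c_L$.

\section{First properties of the minimizing curve}\label{sec:curve}

\begin{lem}\label{lem:line}
The function $\Emin$ is continuous and nondecreasing on $[0,\infty)$. Moreover,
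$\Emin(\q)\leq c_L\q$, and $\Emin(\q)/\q\to c_L$ as $\q\to0^+$.
\end{lem}
\begin{proof}
Given $\q,\ve>0$, choose a real Schwartz function $h$ with $\norm h_2^2=4\q/c_L$ and
$L_{c_L}(h)\leq\ve$. The real functions $h_t$ defined by $\hat h_t=e^{it\xi^3}\hat h$ have the
same two properties and the same $H^1$-norm. By the dispersion of the Airy flow,
$\norm{h_t}_\infty\to0$ as $t\to\infty$. Hence $\lim F_\q(h_t)\leq8c_L\q+\ve$, which proves the
upper bound. By \eqref{red}, $\Emin$ is a nondecreasing concave function of $\q^2$, so it is
continuous for $\q>0$. Continuity at $0$ follows from the upper bound.

If $\norm\eta_\infty\leq\ve<1$, then $G(\eta)\geq\frac{1-\ve}{1+\ve}c_L^2N(\eta)$, and thus
\begin{equation}\label{flat}
F_\q(\eta)\geq8c_L\q\Big(\frac{1-\ve}{1+\ve}\Big)^{1/2}.
\end{equation}
As $\q\to0$, Lemma~\ref{lem:coer} allows us to apply this to minimizing sequences with
$\ve=O(\sqrt\q)$, and we get the last assertion.
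\end{proof}

The next result explains the constant $\pi/2$.

\begin{prop}\label{prop:black}
Let $v\in\EE$ satisfy $v(0)=0$ and $E(v)=E_*$, and let $\rho=|v|$. Then $\rho>0$ on
$\R\setminus\{0\}$, and $\sgn(x)\rho(x)$ is a black soliton of energy $E_*$, with positive slope
at the origin. Furthermore, $\Emin(\q)\leq E_*$ for all $\q\geq0$, and the inequality is strict if
$\q<\pi/2$. In particular, $\q_*\geq\pi/2$.
\end{prop}
\begin{proof}
Since $|\rho'|\leq|v'|$, we have $E(\rho)=E_*$. Let $\eta=1-\rho^2$ and $V=\W*\eta\in H^1(\R)$.
Variations supported away from the origin give $\rho''+V\rho=0$ on each half-line, so that
$\rho'\in H^1(\R^\pm)$. By uniqueness for this linear equation, $\rho$ and $\rho'$ have no common
zero on either closed half-line. As $\rho\geq0$, we obtain $\rho>0$ on $\R\setminus\{0\}$ and
$\pm\rho'(0^\pm)>0$. Integrating $(\rho'^2)'=V\eta'$ on both half-lines, we find
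\[
\rho'(0^-)^2-\rho'(0^+)^2=\int(\W*\eta)\eta'=0,
\]
since $\W$ is even. Thus $a:=\rho'(0^+)=-\rho'(0^-)>0$, and $\sgn(x)\rho$ solves \eqref{tw} on
$\R$ with $c=0$.

For $\ve>0$, let $\lambda=(1+\ve^2)^{-1}$, so that $1-\lambda\eta=\lambda(\ve^2+\rho^2)$. Since
$\rho(x)\sim a|x|$ at the origin, $\ve\int\phi/(\ve^2+\rho^2)\to\pi\phi(0)/a$ as $\ve\to0$, for
every $\phi\in L^1(\R)$ that is continuous at $0$. Taking $\phi=\eta^2$ and $\phi=\rho'^2$, we get
\begin{gather*}
N(\lambda\eta)=\lambda\int\frac{\eta^2}{\ve^2+\rho^2}=\frac{\pi+o(1)}{a\ve},\\
G(\lambda\eta)\leq\int\frac{4\rho^2\rho'^2}{\ve^2+\rho^2}+B(\eta)
=8E_*-4\ve^2\int\frac{\rho'^2}{\ve^2+\rho^2}=8E_*-4\pi a\ve+o(\ve).
\end{gather*}
Consequently,
\[
8\Emin(\q)\leq F_\q(\lambda\eta)\leq8E_*+\frac{16a\ve}{\pi}\Big(\q^2-\frac{\pi^2}4\Big)+o(\ve),
\]
and the remaining statements follow, in view of \eqref{qstar}.
\end{proof}

Condition (D) is used only in the following lemma.

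\begin{lem}\label{lem:D}
If \textup{(D)} holds, there are arbitrarily small $\q>0$ such that $\Emin(\q)<c_L\q$.
\end{lem}
\begin{proof}
The function $\xi^2+2\wh\W(\xi)-c_L^2$ attains its minimum value $0$ at some $\xi_0\geq0$, and it
is $o(|\xi-\xi_0|)$ near this point. Since $\wh\W\geq0$, we have $\xi_0\leq c_L$. Let $\phi\geq0$
be a nonzero Schwartz function whose Fourier transform has compact support, and let
$\eta(x)=\sqrt\delta\,\phi(\delta x)\cos(\xi_0x)$. As $\delta\to0$, this function is bounded in
$H^1$, and $\hat\eta$ is supported within distance $O(\delta)$ of $\pm\xi_0$. Hence
$L_{c_L}(\eta)=o(\delta)$. Expanding $1/n$, with $g=\eta'^2-c_L^2\eta^2$, we obtain
\[
J_{c_L}(\eta)=\int g\eta+\int g\eta^2+o(\delta).
\]
If $\xi_0=0$, this equals $-c_L^2\sqrt\delta\int\phi^3+O(\delta)$. If $\xi_0>0$, the support of
$\hat\eta$ shows that $\int g\eta=0$ for small $\delta$, and then
\[
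J_{c_L}(\eta)=\frac\delta8\,(\xi_0^2-3c_L^2)\int\phi^4+o(\delta).
\]
In both cases $J_{c_L}(\eta)<0$ for small $\delta$. By \eqref{vec}, $\Emin(\q)<c_L\q$ for
$\q=c_LN(\eta)/4\leq c_L\norm\phi_2^2$, and $\norm\phi_2$ can be taken as small as we wish.
\end{proof}

\section{The second variation at a traveling wave}\label{sec:second}
This section is devoted to the following result.

\begin{thm}\label{thm:key}
Let $0<c\leq c_L$, and let $\eta\in\boU\setminus\{0\}$ be a critical point of $J_c$. Assume that
the traveling wave $u=v_{\eta,c}$ satisfies $\norm u_\infty\leq2$ or $E(u)\leq E_*$. Then
\[
J_c''(\eta)[\eta,\eta]<0 .
\]
\end{thm}

If we replace $\eta$ by $\eta(\cdot/c)$ and $\wh\W$ by $c^{-2}\wh\W(c\,\cdot)$, the speed becomes
$1$, and the action, $E(u)$ and $E_*$ are all divided by $c$. Only the normalization of $\wh\W(0)$
is lost, and it plays no role here. Throughout this section we therefore assume that
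\begin{equation}\label{norm}
c=1\qquad\text{and}\qquad2\wh\W(\xi)\geq(1-\xi^2)^+\quad\text{a.e.}
\end{equation}
We fix a critical point $\eta\neq0$ of $J_1$ and set
\[
w=2\,\W*\eta,\qquad g=\eta'^2-\eta^2,\qquad e=\eta''+\frac{\eta'^2+\eta}{n}.
\]
Recall that $\eta$ belongs to every $H^s(\R)$ and that $n$ is bounded and bounded away from zero.
This justifies the integrations by parts below. By \eqref{d2J}, the quantity to be estimated is
\begin{equation}\label{Q}
Q:=\tfrac12J_1''(\eta)[\eta,\eta]=B(\eta)+\int\frac g{n^3}.
\end{equation}

\begin{lem}\label{lem:id}
Let $H=\frac1{2\pi}\int(\xi^2-1)^+|\hat\eta|^2$ and $R=\int(1+n)\eta^2g/n^3$. Then
\begin{equation}\label{Q12}
Q\leq R-H\qquad\text{and}\qquad Q\leq B(\eta)-\int\frac{e^2}n .
\end{equation}
\end{lem}
\begin{proof}
Multiplying \eqref{EL} by $\eta$ and using $(\eta/n)'=\eta'/n^2$, we get
$2B(\eta)=-\int(1+n)g/n^2$. Hence
\[
Q+L_1(\eta)=2B(\eta)+\int g\,(1+n^{-3})=\int g\,\frac{n^3+1-n-n^2}{n^3}=R .
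\]
Since $L_1(\eta)\geq H$ by \eqref{norm}, the first inequality follows.

In terms of $\ell=\ln n$, we have $e=\eta/n-n\ell''$, and \eqref{EL} becomes
$w=-\ell''-\frac12\ell'^2+\frac12(n^{-2}-1)$. Integrating by parts,
\[
-B(\eta')=\int w'n'=\int\Big(n\ell''^2-\frac{\eta'^2}{n^3}\Big),\qquad
\int\frac{e^2}{n}=\int\Big(n\ell''^2+\frac{\eta^2-2\eta'^2}{n^3}\Big).
\]
Subtracting, we find $\int g/n^3=-B(\eta')-\int e^2/n$. As $B(\eta')\geq0$, the second inequality
follows from \eqref{Q}.
\end{proof}

We first treat waves of moderate height. The idea is that $R$ can be positive only because of the
frequencies $|\xi|>1$ of $\eta$, and that the equation controls these frequencies, since
$\wh\W\geq0$. To isolate them we extend the symbol $\xi^2$ periodically from $[-1,1]$, as in the
classical proof of Bernstein's inequality.

\begin{prop}\label{prop:low}
If $n\leq4$ on $\R$, then $\displaystyle Q\leq-\frac1{15}\int\frac{\eta^4}{n^3}$.
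\end{prop}
\begin{proof}
\emph{Step 1. A test function.} Let
\[
m(\xi)=\dist(\xi,2\Z)^2=\frac13+\frac2{\pi^2}\sum_{j\neq0}\frac{(-1)^j}{j^2}\exp(i\pi j\xi),
\]
and define $f$ by $\hat f=m\hat\eta$, that is,
\[
f=\frac\eta3+\frac2{\pi^2}\sum_{j\neq0}\frac{(-1)^j}{j^2}\,\eta(\cdot+\pi j).
\]
The coefficients with $j$ odd add up to $-\frac12$, and those with $j\neq0$ even add up to
$\frac16$. Since $\frac13+\frac12+\frac16=1$ and $-3\leq\eta<1$, we deduce that
\begin{equation}\label{f}
\int f^4\leq\int\eta^4\qquad\text{and}\qquad-\frac{n+2}3\leq f\leq\frac{6-n}3 .
\end{equation}
Let $z=\eta''+f$, so that $\hat z=-(\xi^2-m)\hat\eta$. As $m\leq\xi^2$ and $\wh\W\geq0$, we have
$\int zw\leq0$. Moreover,
\[
(\xi^2-m)(1-m)\leq\tfrac32(\xi^2-1)^+ .
\]
Indeed, the left-hand side is even and vanishes on $[0,1]$. On $[1,3]$ it equals
$4(\xi-1)^2(3-\xi)$, and the inequality reduces to $8\xi^2-29\xi+27\geq0$, which holds because the
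discriminant is negative. For $\xi\geq3$ it is at most $\xi^2\leq\frac98(\xi^2-1)$. By
Plancherel's identity, we conclude that
\begin{equation}\label{test}
\int z\,(w-\eta+f)\leq\frac1{2\pi}\int(\xi^2-m)(1-m)|\hat\eta|^2\leq\frac32H .
\end{equation}

\emph{Step 2. An algebraic identity.} Set
\[
X=nz,\qquad Y=\frac{\eta'^2}{7-n}\geq0,\qquad\vp=n\eta f,
\]
so that $n\eta\eta''=\eta X-\vp$. Using \eqref{EL} in the first line, we compute
\begin{align*}
n^3z(w-\eta+f)&=X^2+\tfrac12(7-n)XY+(n+\tfrac12)X\eta^2-X\vp,\\
-\tfrac32(1+n)\eta^2g&=-\tfrac32(1+n)(7-n)Y\eta^2+\tfrac32(1+n)\eta^4,\\
n^3\Big(\frac{(n+11)\eta^3\eta'}{10n^2}\Big)'
&=\tfrac15(n^2+6n+11)(7-n)Y\eta^2+\tfrac1{10}(n+11)\eta^2(\eta X-\vp),\\
n^3\Big(\frac{\eta\,\eta'^3}{2n^2(7-n)}\Big)'&=(n^2-5n+7)Y^2+\tfrac32Y(\eta X-\vp).
\end{align*}
Let $\Sigma$ be the sum of these four expressions. The last two do not contribute to
$\int\Sigma/n^3$. Hence \eqref{test} and \eqref{Q12} give
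\begin{equation}\label{Sig}
\int\frac{\Sigma}{n^3}\leq\frac32(H-R)\leq-\frac32Q .
\end{equation}
On the other hand, completing the square in $X$ and using $(1-n)\vp=nf\eta^2$, we obtain
\begin{equation}\label{sos}
\begin{split}
\Sigma={}&\Big(X+\big(\tfrac52-n\big)Y+\tfrac12(P_1\eta^2-\vp)\Big)^2+\tfrac34Y^2
+(P_3+nf)\,Y\eta^2\\
&+\Big(\tfrac32(1+n)-\tfrac14P_1^2\Big)\eta^4-P_2\,\eta^2\vp-\tfrac14\vp^2,
\end{split}
\end{equation}
where
\[
P_1=\frac{16-n^2}{10},\qquad P_2=\frac{n^2+2n+6}{20},\qquad P_3=\frac3{20}(6-8n+13n^2-2n^3).
\]
The first line of \eqref{sos} is nonnegative, because by \eqref{f},
\[
60(P_3+nf)\geq54-112n+97n^2-18n^3=2(4-n)(3n-2)^2+(4-n)^2+6>0 .
\]

\emph{Step 3. A pointwise bound.} We claim that
\begin{equation}\label{point}
\Sigma+\frac{n^3}{32}(f^4-\eta^4)\geq\frac{\eta^4}{10}\quad\text{on }\R .
\end{equation}
This is clear where $\eta=0$. Elsewhere, let $\tau=n|f|/|\eta|$, so that $|\vp|=\tau\eta^2$. By
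Step~2, the left-hand side of \eqref{point} is at least $\Theta\eta^4$, where
\[
\Theta=\frac32(1+n)-\frac{P_1^2}4-\frac{n^3}{32}-P_2\tau-\frac{\tau^2}4+\frac{\tau^4}{32n}.
\]

Suppose that $0<n\leq2$. The inequalities $\tau^4\geq12n\tau^2-36n^2$,
$\frac18\tau^2-P_2\tau\geq-2P_2^2$ and $P_1^2/4\leq\frac{16}{25}$ yield
\[
\Theta\geq\frac{43}{50}+\frac{3n}8-\frac{n^3}{32}-2P_2^2 .
\]
The right-hand side is concave in $n$. It equals $\frac{17}{25}$ at $n=0$ and $\frac{19}{50}$ at
$n=2$.

Suppose that $2\leq n\leq4$. Then \eqref{f} gives $\tau\leq\frac{n(n+2)}{3(n-1)}\leq\frac83$, the
last inequality being equivalent to $(n-2)(n-4)\leq0$. Since $\tau^2/4-\tau^4/128$ is increasing
on $[0,4]$,
\[
\frac{\tau^2}4-\frac{\tau^4}{32n}\leq\frac{\tau^2}4-\frac{\tau^4}{128}\leq\frac{112}{81}<\frac75 .
\]
Using also $0\leq P_1\leq\frac45(4-n)$, we get
\[
\Theta\geq\frac32(1+n)-\frac4{25}(4-n)^2-\frac{n^3}{32}-\frac83P_2-\frac75 .
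\]
The right-hand side is again concave. It equals $\frac{103}{300}$ at $n=2$ and $\frac1{10}$ at
$n=4$.

Thus $\Theta\geq\frac1{10}$ in both cases, which proves \eqref{point}. We divide \eqref{point} by
$n^3$ and integrate. By \eqref{f} and \eqref{Sig}, this gives
$-\frac32Q\geq\frac1{10}\int\eta^4/n^3$.
\end{proof}

If the density has a higher peak, we turn the profile upside down. The peak becomes a zero of the
density, and we show that the energy decreases if $Q\geq0$.

\begin{prop}\label{prop:high}
If $\max_\R n>4$ and $Q\geq0$, then $8E_*\leq G(\eta)+\frac56N(\eta)$.
\end{prop}
\begin{proof}
Let $\mu>\max n-1>3$, and set
\[
\zeta=-\frac\eta\mu\in\boU,\qquad t=n-\mu<1,\qquad\sigma=\frac{\eta'^2}{1-t}.
\]
Let $\Omega$ be the bounded open set $\{t>0\}$, and denote by $\norm\cdot_\Omega$ the norm of
$L^2(\Omega,dx/n)$. On $\Omega$ we have $n\geq3+t$ and $0<t<1$, so that
\begin{equation}\label{t}
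t\leq\frac n4\qquad\text{and}\qquad t\leq\frac{|\eta|}3 .
\end{equation}
Since $1-\zeta=(1-t)/\mu$,
\begin{equation}\label{flip}
\int\frac{\zeta'^2}{1-\zeta}-\int\frac{\eta'^2}n=\int\sigma\Big(\frac1\mu-\frac{1-t}n\Big)
=\frac{\mu+1}\mu\int\frac{\sigma t}n\leq\frac49\norm\sigma_\Omega\norm\eta_\Omega .
\end{equation}
To estimate $\sigma$, we use $n''=(n'^2+\eta)/n-e$ to write
\[
\Big(\frac{t\,n'^3}{n(1-t)}\Big)'
=\frac{\sigma^2}n+\frac{2t\,n'^4}{n^2(1-t)}-\frac{3t\sigma}n\Big(e-\frac\eta n\Big).
\]
The left-hand side has zero integral over $\Omega$, because $t=0$ on $\partial\Omega$. By the
Cauchy--Schwarz inequality and \eqref{t},
\[
\norm\sigma_\Omega\leq3\norm{t(e-\eta/n)}_\Omega\leq3\norm e_\Omega+\tfrac34\norm\eta_\Omega .
\]
Therefore the right-hand side of \eqref{flip} is at most
\[
\tfrac43\norm e_\Omega\norm\eta_\Omega+\tfrac13\norm\eta_\Omega^2
\leq\tfrac89\norm e_\Omega^2+\tfrac56\norm\eta_\Omega^2\leq\tfrac89B(\eta)+\tfrac56N(\eta),
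\]
where the last step uses $Q\geq0$ and \eqref{Q12}. As $B(\zeta)\leq\frac19B(\eta)$, we obtain
$G(\zeta)\leq G(\eta)+\frac56N(\eta)$. Finally, let $\mu$ decrease to $\max n-1$. Then
$\min(1-\zeta)\to0$, and Lemma~\ref{lem:vac} gives $\liminf G(\zeta)\geq8E_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
If $\norm u_\infty\leq2$, we apply Proposition~\ref{prop:low}. Otherwise $\max n>4$, and
$G(\eta)+N(\eta)=8E(u)\leq8E_*$ by hypothesis. Since $N(\eta)>0$, Proposition~\ref{prop:high}
shows that $Q<0$.
\end{proof}

\section{Compactness of the minimizing sequences}\label{sec:comp}

\begin{prop}\label{prop:comp}
Let $\q>0$, and let $(\eta_k)$ be a minimizing sequence for $F_\q$ such that
$\sup_k\sup_\R\eta_k<1$. Then, up to a subsequence, $4\q/N(\eta_k)\to c\in(0,c_L]$. If moreover
$\Emin(\q)<c_L\q$, then, up to translations and a further subsequence, $\eta_k$ converges in
$H^1(\R)$ to a minimizer of $F_\q$.
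\end{prop}
\begin{proof}
We pass to subsequences without further mention. By Lemma~\ref{lem:coer}, $(\eta_k)$ is bounded in
$H^1$, so $N(\eta_k)$ is bounded. It is also bounded away from zero, since $F_\q(\eta_k)$ is
bounded. Thus $c_k=4\q/N(\eta_k)\to c>0$.

\emph{Step 1. Optimality conditions.} Let $(h_k)$ be bounded in $H^1$. The first three derivatives
of $F_\q$ are uniformly bounded on balls of a fixed radius around the $\eta_k$. Hence, for each
fixed small $s\in\R$,
\[
-o(1)\leq F_\q(\eta_k+sh_k)-F_\q(\eta_k)
\leq sF_\q'(\eta_k)h_k+\frac{s^2}2F_\q''(\eta_k)[h_k,h_k]+C|s|^3 .
\]
Letting $k\to\infty$ and then $s\to0^\pm$, we find first that $F_\q'(\eta_k)h_k\to0$, and then
that $\liminf F_\q''(\eta_k)[h_k,h_k]\geq0$. At the point $\eta_k$ we have $F_\q'=J_{c_k}'$ and
$F_\q''=J_{c_k}''+32\q^2N^{-3}N'\otimes N'$. Therefore
\begin{gather}
J_c'(\eta_k)h_k\to0,\label{first}\\
\liminf J_c''(\eta_k)[h_k,h_k]\geq0\quad\text{if }N'(\eta_k)h_k\to0 .\label{second}
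\end{gather}

\emph{Step 2. Limits of translates.} Suppose that $\tilde\eta_k=\eta_k(\cdot+y_k)\wto\tilde\eta$
in $H^1$, and hence locally uniformly. Then $\tilde\eta\in\boU$, and \eqref{first} and
\eqref{second} hold for $(\tilde\eta_k)$. Take $h_k=\chi(\tilde\eta_k-\tilde\eta)$ in
\eqref{first}, with $0\leq\chi\in C_c^\infty(\R)$. Since $h_k\to0$ in $L^2\cap L^\infty$, formula
\eqref{dJ} gives $\int\chi(\tilde\eta_k'-\tilde\eta')^2/(1-\tilde\eta_k)\to0$. Thus
$\tilde\eta_k\to\tilde\eta$ in $H^1_{\loc}$. It follows from \eqref{dN}--\eqref{d2J} that
$J_c'(\tilde\eta)=0$ and that
\begin{equation}\label{cont}
N'(\tilde\eta_k)h\to N'(\tilde\eta)h,\qquad
J_c''(\tilde\eta_k)[h,\cdot\,]\to J_c''(\tilde\eta)[h,\cdot\,]\quad\text{in }H^{-1},
\end{equation}
first for $h\in C_c^\infty(\R)$ and then, by density, for all $h\in H^1$. By lower semicontinuity
and Proposition~\ref{prop:black}, we also have
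\begin{equation}\label{below}
8E(v_{\tilde\eta,c})=G(\tilde\eta)+c^2N(\tilde\eta)\leq\lim F_\q(\eta_k)=8\Emin(\q)\leq8E_* .
\end{equation}

Since each $\eta_k$ tends to zero at infinity, we can choose $(y_k)$ so that $\tilde\eta=0$. Then
\eqref{second} and \eqref{cont} give $L_c(h)\geq0$ for all $h\in H^1$, that is, $c\leq c_L$. This
proves the first assertion. Now \eqref{below} and Theorem~\ref{thm:key} show that
\begin{equation}\label{neg}
J_c''(\tilde\eta)[\tilde\eta,\tilde\eta]<0\quad
\text{for every nonzero weak limit $\tilde\eta$ of translates of $\eta_k$.}
\end{equation}

\emph{Step 3. There is exactly one profile.} Assume that $\Emin(\q)<c_L\q$. By \eqref{flat},
$\norm{\eta_k}_\infty$ does not tend to zero. After translations, we thus have
$\eta_k\wto\eta\neq0$. Let $h_k\wto0$ in $H^1$. Since $N'(\eta_k)\eta\to N'(\eta)\eta>0$, the
numbers $s_k=(N'(\eta_k)h_k)/(N'(\eta_k)\eta)$ are bounded, and we can apply \eqref{second} to
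$h_k-s_k\eta$. The cross term tends to zero by \eqref{cont}. In view of \eqref{neg}, there is a
constant $\gamma>0$ such that
\begin{equation}\label{third}
J_c''(\eta_k)[h_k,h_k]\geq\gamma\,\big(N'(\eta_k)h_k\big)^2-o(1)\quad\text{whenever }h_k\wto0 .
\end{equation}

Let $r_k=\eta_k-\eta$, which tends to zero in $H^1_{\loc}$. If $\norm{r_k}_\infty$ did not tend to
zero, there would be points with $|y_k|\to\infty$ and $\eta_k(\cdot+y_k)\wto\tilde\eta\neq0$. Then
$h_k=\tilde\eta(\cdot-y_k)\wto0$, while
$J_c''(\eta_k)[h_k,h_k]\to J_c''(\tilde\eta)[\tilde\eta,\tilde\eta]<0$ by \eqref{cont} and
\eqref{neg}. This contradicts \eqref{third}. Hence $\norm{r_k}_\infty\to0$.

\emph{Step 4. Strong convergence.} We evaluate \eqref{dN}--\eqref{d2J} at $\eta_k=\eta+r_k$, in
the direction $r_k$. Since $\norm{r_k}_\infty\to0$, we may replace $1-\eta_k$ by $1-\eta$, and
drop the terms with denominators $n^2$ and $n^3$ in \eqref{dJ} and \eqref{d2J}. The terms that are
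linear in $r_k$ tend to zero by weak convergence. In the quadratic ones, $1-\eta$ may be replaced
by $1$, because $r_k\to0$ in $H^1_{\loc}$ and $\eta$ tends to zero at infinity. Thus
\begin{gather*}
N'(\eta_k)r_k=2\norm{r_k}_2^2+o(1),\\
J_c'(\eta_k)r_k=2L_c(r_k)+o(1),\qquad J_c''(\eta_k)[r_k,r_k]=2L_c(r_k)+o(1).
\end{gather*}
By \eqref{first}, $L_c(r_k)\to0$. Then \eqref{third} gives $\norm{r_k}_2\to0$, and finally
$\norm{r_k'}_2^2\leq L_c(r_k)+c^2\norm{r_k}_2^2\to0$. Hence $\eta_k\to\eta$ in $H^1$, and $\eta$
minimizes $F_\q$.
\end{proof}

\begin{cor}\label{cor:comp}
Let $\q>0$ satisfy $\Emin(\q)<\min(c_L\q,E_*)$. If $v_k\in\NE$, $p(v_k)\to\q$ and
$E(v_k)\to\Emin(\q)$, then there is $u\in\boS_\q$ such that, up to translations and a subsequence,
$d(v_k,u)\to0$. In particular, $\boS_\q$ is nonempty.
\end{cor}
\begin{proof}
Let $\q_k=p(v_k)$. By \eqref{square}, $F_{\q_k}(\eta_k)\leq8E(v_k)$. Since
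$F_\q\leq\max(1,\q^2/\q_k^2)F_{\q_k}$, the sequence $(\eta_k)$ is minimizing for $F_\q$. By
Lemma~\ref{lem:vac}, $\sup_k\sup_\R\eta_k<1$. Proposition~\ref{prop:comp} gives $\eta_k\to\eta$ in
$H^1$, up to translations and a subsequence, where $\eta$ minimizes $F_\q$. The last term in
\eqref{square} then tends to zero, so that $\theta_k'\to c\eta/(2n)$ in $L^2$, with
$c=4\q/N(\eta)$. We take $u=v_{\eta,c}$.
\end{proof}

\section{Stability}\label{sec:stab}
The Cauchy problem was solved in \cite{dL,dLM} under additional conditions on $\W$. In dimension
one, the usual argument needs only (H1).

\begin{lem}\label{lem:cauchy}
For every $\Psi_0\in\EE$, equation \eqref{ngp} has a unique solution
$\Psi\in\Psi_0+C(\R,H^1(\R))$ with $\Psi(0)=\Psi_0$. Its energy is constant, and its momentum is
constant on every time interval on which $\Psi(t)\in\NE$.
\end{lem}
\begin{proof}
Let $\phi$ be a mollification of $\Psi_0$. Then $\phi$ is bounded, $\Psi_0-\phi\in H^1$, and
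$\phi'$ and $1-|\phi|^2$ belong to every $H^s$. The equation for $h=\Psi-\phi$ is
\[
i\partial_th=\partial_{xx}h+T(h),\qquad T(h)=\phi''+(\phi+h)\big(\W*(1-|\phi+h|^2)\big).
\]
Since $H^1(\R)$ and $H^3(\R)$ are algebras on which convolution with $\W$ is bounded, $T$ is
Lipschitz on the bounded sets of each of them. The standard product estimates also give
$\norm{T(h)}_{H^3}\leq C(\norm h_{H^1})(1+\norm h_{H^3})$. The contraction principle then yields
local existence, uniqueness and continuous dependence in $H^1$, as well as persistence of $H^3$
regularity.

For data in $H^3$ we have $h\in C^1_tH^1_x$. Let $V=\W*(1-|\Psi|^2)$. The differentials of $E$ and
$p$ in directions of $H^1$ are represented, for the real $L^2$ scalar product, by
$-\partial_{xx}\Psi-V\Psi$ and $i\partial_x\Psi$. Hence $\frac{d}{dt}E=0$ and, while $\Psi$ does
not vanish, $\frac d{dt}p=\frac12\int(\W*\eta)\partial_x\eta=0$. Both conservation laws extend to
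data in $H^1$ by continuous dependence. By Lemma~\ref{lem:coer}, $\norm{\partial_xh}_2$ and
$\norm{T(h)}_2$ remain bounded. So $\norm h_2$ grows at most linearly, and the solution is global.
\end{proof}

We can now apply the argument of Cazenave and Lions \cite{CL}.

\begin{prop}\label{prop:stab}
If $\q>0$ and $\Emin(\q)<\min(c_L\q,E_*)$, then $\boS_\q$ is orbitally stable.
\end{prop}
\begin{proof}
Let $\Psi_k$ be solutions with $d(\Psi_k(0),\boS_\q)\to0$, and let $t_k\in\R$ be arbitrary. The
functionals $E$ and $p$ are continuous for $d$, and $\boS_\q$ is compact up to translations by
Corollary~\ref{cor:comp}. Hence $E(\Psi_k(0))\to\Emin(\q)<E_*$ and $p(\Psi_k(0))\to\q$. For large
$k$, the conservation of energy shows that $\Psi_k$ never vanishes, so its momentum is conserved
too. Corollary~\ref{cor:comp} therefore applies to every subsequence of $(\Psi_k(t_k))$, and
$d(\Psi_k(t_k),\boS_\q)\to0$.
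\end{proof}

\begin{rem}\label{rem:dA}
For $A>0$, let
$d_A(v_1,v_2)=\norm{v_1'-v_2'}_2+\norm{|v_1|-|v_2|}_2+\norm{v_1-v_2}_{L^\infty([-A,A])}$.
If $u\in\NE$, then $d_A(v_k,u)\to0$ if and only if $v_k\in\NE$ for large $k$, $d(v_k,u)\to0$ and
$v_k(0)\to u(0)$. The proof above thus also gives the following statement. For every $u\in\boS_\q$
and $\ve>0$, there is $\delta>0$ such that $d_A(\Psi(0),u)\leq\delta$ implies
$\sup_t\inf_yd_A(\Psi(\cdot-y,t),\boS_\q)\leq\ve$.
\end{rem}

\section{Concavity and proofs of the main results}\label{sec:end}

\begin{prop}\label{prop:conc}
Let $\q>0$ and $u\in\boS_\q$. Then $u$ solves \eqref{tw} for some $c\in(0,c_L]$, and
\begin{equation}\label{support}
\Emin(\q')<\Emin(\q)+c\,(\q'-\q)\quad\text{for all $\q'\neq\q$ close to $\q$}.
\end{equation}
Furthermore, $\Emin$ is concave on $[0,\infty)$.
\end{prop}
\begin{proof}
Up to a constant phase, $u=v_{\eta,c}$, where $\eta$ minimizes $F_\q$, $c=4\q/N(\eta)$ and
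$J_c'(\eta)=0$. Proposition~\ref{prop:comp}, applied to the constant sequence, gives $c\leq c_L$,
and Proposition~\ref{prop:black} gives $E(u)\leq E_*$. By Theorem~\ref{thm:key},
$J_c(\lambda\eta)<J_c(\eta)$ for $\lambda\neq1$ close to $1$. The momentum
$\q'=cN(\lambda\eta)/4$ of $v_{\lambda\eta,c}$ has positive derivative at $\lambda=1$, so it
covers a neighborhood of $\q$. By \eqref{vec},
\[
\Emin(\q')-c\q'\leq\tfrac18J_c(\lambda\eta)<\tfrac18J_c(\eta)=\Emin(\q)-c\q,
\]
which is \eqref{support}.

We know that $\Emin(\q)\leq\min(c_L\q,E_*)$ for all $\q>0$. If the inequality is strict at $\q$,
then \eqref{support} holds at $\q$, by Corollary~\ref{cor:comp}. Hence, near every $\q>0$, the
function $\Emin$ lies below an affine function that agrees with it at $\q$. A continuous function
with this property is concave. Otherwise, after subtracting an affine function, its minimum on
some compact interval would be smaller than its values at both endpoints. At the leftmost minimum
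point, the affine majorant would have to be constant. The function would then be constant near
that point, which is absurd.
\end{proof}

By concavity and Lemma~\ref{lem:line}, $\Emin(\q)=c_L\q$ exactly when $\q\in[0,\q_0]$. By
\eqref{qstar} and Proposition~\ref{prop:black}, $\Emin(\q)<E_*$ for $\q<\q_*$, and $\Emin(\q)=E_*$
for $\q\geq\q_*$. In particular,
\begin{equation}\label{range}
\q_0\leq\frac{E_*}{c_L}\leq\q_*,\qquad\text{and}\qquad
\Emin(\q)<\min(c_L\q,E_*)\iff\q_0<\q<\q_* .
\end{equation}
It remains to examine the right endpoint, which for the moment could be infinite.

\begin{lem}\label{lem:end}
Suppose that $\q_0<\q_*\leq\infty$. Let $\q_k\uparrow\q_*$ and $u_k\in\boS_{\q_k}$.
\begin{enumerate}
\item If $\inf_\R|u_k|$ does not tend to zero, then $\q_*<\infty$ and $\boS_{\q_*}$ is nonempty.
\item If $\inf_\R|u_k|\to0$, then $\q_*=\pi/2$ and, up to translations and a subsequence, $u_k$
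converges in $C^1_{\loc}(\R)$ to a black soliton of energy $E_*$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (i), we have $\sup_k\sup_\R\eta_k<1$ along a subsequence, so that $N(\eta_k)$ is bounded.
Since $16\q_k^2\leq8E_*N(\eta_k)$, it follows that $\q_*<\infty$. Then $(\eta_k)$ is minimizing
for $F_{\q_*}$, and Proposition~\ref{prop:comp} provides a minimizer.

In case (ii), we translate so that $u_k(0)\to0$. Since
$E(|u_k|)+\frac12\int n_k\theta_k'^2=E(u_k)\leq E_*$, Lemma~\ref{lem:vac} gives
\begin{equation}\label{phase}
\int n_k\theta_k'^2\to0 .
\end{equation}
By \eqref{tw}, $u_k''$ is bounded in $L^2$. Thus a subsequence converges in $C^1_{\loc}$ to some
$v\in\EE$, with $v(0)=0$ and $E_*\leq E(|v|)\leq E(v)\leq\liminf E(u_k)\leq E_*$. Both terms of
the energy are lower semicontinuous, so $u_k'\to v'$ strongly in $L^2$. By
Proposition~\ref{prop:black}, $v$ vanishes only at the origin and $v'(0)\neq0$. The equality
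$E(v)=E(|v|)$ forces the phase of $v$ to be constant on each half-line. As $v\in C^1(\R)$, we may
assume, after multiplying by a constant of modulus one, that $v$ is the black soliton
$\sgn(x)|v|$.

The bound $\eta_k(x)^2\leq2\norm{\eta_k}_2\norm{\eta_k'}_{L^2(|y|\geq|x|)}$ and the strong
convergence of $u_k'$ show that $\eta_k$ tends to zero at infinity, uniformly in $k$. Hence $n_k$
is uniformly bounded away from zero on $\{|x|\geq1\}$. By \eqref{phase} and the Cauchy--Schwarz
inequality,
\[
2\q_k=\int_{-1}^1\theta_k'-\int_{-1}^1n_k\theta_k'+\int_{|x|\geq1}\eta_k\theta_k'
=\theta_k(1)-\theta_k(-1)+o(1).
\]
For large $k$, the real part of $u_k$ has exactly one zero in $[-1,1]$, by the $C^1$ convergence.
Therefore $|\theta_k(1)-\theta_k(-1)|\leq2\pi$. Since $u_k(\pm1)\to\pm|v(\pm1)|$ and $\q_k>0$, we
conclude that $2\q_k\to\pi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}]
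Let $\q\in(\q_0,\q_*)$. By \eqref{range}, Corollary~\ref{cor:comp} and
Proposition~\ref{prop:stab}, the set $\boS_\q$ is nonempty and orbitally stable. By
\eqref{support} and concavity, the speed $c>0$ of a minimizer satisfies
\[
\Emin^+(\q)\leq c\leq\Emin^-(\q)\leq\Emin(\q)/\q<c_L .
\]
This proves Theorem~\ref{thm:3}(i). Inequality \eqref{support} cannot hold at a point near which
$\Emin$ is affine. This gives Theorem~\ref{thm:3}(ii), and also the strict concavity of $\Emin$
between $\q_0$ and $\q_*$. The rest of Theorem~\ref{thm:2}(i) was obtained in
Lemma~\ref{lem:line}, Proposition~\ref{prop:conc} and the lines leading to \eqref{range}.

If $\q_0=\q_*$, then $\q_*$ is finite by \eqref{range}. Otherwise it is finite by
Lemma~\ref{lem:end}, which also yields Theorem~\ref{thm:3}(iii). Together with
Lemma~\ref{lem:vac} and Proposition~\ref{prop:black}, this proves Theorem~\ref{thm:2}(ii).
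Finally, Lemma~\ref{lem:D} gives Theorem~\ref{thm:2}(iii), and Theorem~\ref{thm:1} follows.
\end{proof}

We end with the two examples announced in the introduction.

\begin{rem}\label{rem:large}
The threshold $\q_*$ can be arbitrarily large, even among the kernels
$\W=\frac\beta{\beta-2\alpha}(\delta_0-\alpha e^{-\beta|x|})$, $0<2\alpha<\beta$, of \cite{dLM}.
Indeed, $\wh\W\geq1$, so that $c_L=\sqrt2$, and $\wh\W(\xi)\to\infty$ for every $\xi\neq0$ as
$\alpha\uparrow\beta/2$. If $v\in\EE$ and $v(0)=0$, then
\[
1=\eta(0)^2\leq\Big(\int\eta'^2+B(\eta)\Big)\,\frac1{2\pi}\int\frac{d\xi}{\xi^2+2\wh\W(\xi)} .
\]
The last integral tends to zero, while the first factor is bounded in terms of $E(v)$ only, by
\eqref{coer} and Lemma~\ref{lem:coer}. Hence $E_*\to\infty$, and $\q_*\to\infty$ by \eqref{range}.
\end{rem}

\begin{rem}\label{rem:cusp}
Without (D), minimizers of small momentum may fail to exist. Let
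$\wh\W(\xi)=1+\min(|\xi|^{1/2},1)$, so that $c_L=\sqrt2$. If $\norm\eta_\infty\leq\frac12$, then
\[
J_{\sqrt2}(\eta)=\int\frac{\eta'^2}n+\big(B(\eta)-2\norm\eta_2^2\big)-2\int\frac{\eta^3}n
\geq\frac23\norm\eta_{\dot H^{1/4}}^2-4\norm\eta_2\norm\eta_4^2 .
\]
By the embedding $\dot H^{1/4}(\R)\subset L^4(\R)$, we get $G(\eta)\geq2N(\eta)$, and hence
$F_\q(\eta)\geq8\sqrt2\,\q$, whenever $\norm\eta_{H^1}$ is small. By Lemmas~\ref{lem:coer} and
\ref{lem:line}, $\Emin(\q)=\sqrt2\,\q$ for small $\q$. Thus $\q_0>0$, and $\boS_\q$ is empty for
$0<\q<\q_0$.
\end{rem}

\end{document}
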